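\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ofr}{\mathfrak{o}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Bc}{\mathcal{B}}
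\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\numberwithin{equation}{section}

\title[Hecke series of half-integral weight]{A periods theorem for Hecke series of half-integral weight over fields containing a CM field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Manin's periods theorem for the Dirichlet series formed with all the Fourier coefficients of a cusp form of half-integral weight, over any number field containing a CM field. Such a series has in general no Euler product. We show that if the form has algebraic coefficients and its Shimura lift is cohomological, then the values of the series on an explicit critical set are algebraic multiples of a product of CM periods and a power of $\pi$. At ordinary primes, these values are interpolated by a bounded $p$-adic measure.
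\end{abstract}

\maketitle

\begin{footnotesize}
\noindent 2020 \textit{Mathematics Subject Classification.} Primary 11F37, 11F67; Secondary 11F75, 11G15.\\
\textit{Keywords:} half-integral weight; critical values; CM periods; Eisenstein--Kronecker classes; $p$-adic measures.
\end{footnotesize}

\tableofcontents

\section*{Introduction}

\subsubsection*{Critical values of modular forms}

Let $f=\sum c(n)q^n$ be a newform of integral weight. By the periods theorem of Manin \cite{Man73}, the critical values of the Hecke series $\sum c(n)n^{-s}$ are algebraic, up to powers of $\pi$ and two periods attached to $f$. Hida \cite{Hid94} proved such a theorem for cohomological cusp forms on $\GL_2$ over an arbitrary number field. For Hecke characters, the periods are those of abelian varieties with complex multiplication. In this case algebraicity is due to Damerell \cite{Dam70} for imaginary quadratic fields and to Shimura \cite{Shi75} for CM fields, and Katz \cite{Kat78} interpolated the values $p$-adically. Bergeron--Charollois--Garc\'ia \cite{BCG23} treated extensions of imaginary quadratic fields, and Kings--Sprang \cite{KS25} all fields containing a CM field. All of these series are Euler products, and the shape of the results is predicted by Deligne's conjecture.

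\subsubsection*{Hecke series of half-integral weight}

If $f$ is a cusp form of half-integral weight, then $\sum c(n)n^{-s}$ is still entire and has a functional equation \cite{Shi73}. However, the Hecke operators only relate coefficients whose indices lie in the same square class. By Waldspurger \cite{Wal81}, the coefficients at square-free indices are essentially square roots of the central $L$-values of the quadratic twists of the Shimura lift. The series thus has no Euler product in general, and Deligne's conjecture says nothing about it.

The known algebraicity theorems in half-integral weight concern other series, such as Rankin convolutions \cite{Shi81} and standard $L$-functions \cite{Bou18}. The problem of finding a theory of periods for the Hecke series itself was taken up by Kohnen--Raji \cite{KR18} and by Branch--Diamantis--Raji--Rolen \cite{BDRR}, who attach cocycles and period-like polynomials to its values. The latter authors point out that, for classical forms, algebraic properties like those in integral weight are not expected. To our knowledge, no periods theorem has been proved for these series over any number field, except for unary theta series, where they are $L$-series of Hecke characters. We prove one over every field which contains a CM field.

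\subsubsection*{Eisenstein--Kronecker classes}

Building on work of Bannai--Kobayashi \cite{BK10}, Kings--Sprang \cite{KS25} attach an equivariant coherent cohomology class to any abelian scheme with a group of automorphisms. They obtain Hecke $L$-values from the unit group of a number field acting on a CM abelian variety. For arithmetic subgroups of $\GL_n$, the complex realization of this class was computed by Du \cite{Du26} and by Liu \cite{Liu26}, who applies it to Rankin--Selberg $L$-functions.

We use the orthogonal group of a ternary lattice, acting on the tensor product of that lattice with a CM abelian variety. The class then has exactly the degree needed to pair it with a cusp form on $\SO_3\cong\PGL_2$. The pairing unfolds to a sum over all orbits of lattice vectors, weighted by cycle integrals. As in the work of Shintani \cite{Shn75}, these weights add up to Fourier coefficients of half-integral weight.

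\subsubsection*{Main results}

Let $F$ be a number field of degree $2d$ containing a CM field, let $\Ofr$ be its ring of integers, and let $\Sigma$ be a CM type lifted from a CM subfield. Fix $m\in\Z_{\geq0}^\Sigma$. We consider cusp forms $f$ of weight $m+\frac32$ on the metaplectic double cover of $\SL_2(\Ad_F)$. These are the forms whose Shimura lift to $\PGL_2$ is cuspidal and cohomological of weight $2m+2$ (see Definition~\ref{weight def}). It is convenient to write the Fourier coefficient at $\nu\in F^\times$ as $c_f(y)$, where $y\in\C^\Sigma$ is a square root of $\nu$.

For $a,b\in\Z_{\geq0}^\Sigma$, set
\[
\alpha:=m+2a+\underline{3},\qquad \beta:=m+2b.
\]
We call $(a,b)$ \emph{critical} if $y\mapsto\overline{y}^\beta/y^\alpha$ is trivial on a finite index subgroup of $\Ofr^\times$. If $F$ is imaginary quadratic, every pair is critical. If $F$ is a CM field, the condition says that $a_\sigma-b_\sigma$ is independent of $\sigma$. For a critical pair and a small enough finite index subgroup $U\leq\Ofr^\times$, the Hecke series of $f$ is
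\[
L(f,a,b;s):=\frac{1}{[\Ofr^\times:U]}\sum_{\nu=y^2\in F^\times/U^2}c_f(y)\,\frac{\overline{y}^{\beta}}{y^{\alpha}}\,|N\nu|^{-s}.
\]
We will see that it extends to an entire function. With the CM periods $\Omega,\Omega^\vee\in(\C^\times)^\Sigma$ and the field $k_0\subset\Qbar$ of Section~\ref{periods sec}, which do not depend on $f$, we put
\[
L^{\alg}(f,a,b):=\prod_{\sigma\in\Sigma}(2a_\sigma)!!\,(2a_\sigma+2m_\sigma+1)!!\cdot\frac{(2\pi i)^{|\beta|+d}}{\Omega^{\alpha}(\Omega^\vee)^{\beta}}\,L(f,a,b;0).
\]
One may always take $k_0=\Qbar$, and one may take $k_0=F^{\mathrm{ab}}$ if $F$ is imaginary quadratic.

\begin{thmintro}[Theorem~\ref{algebraicity}]\label{intro 1}
The space of cusp forms of weight $m+\frac32$ is spanned by forms with algebraic Fourier coefficients. If the coefficients of $f$ lie in a field $k\supset k_0$, then
\[
L^{\alg}(f,a,b)\in k
\]
for every critical pair $(a,b)$.
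\end{thmintro}

There is no condition on the level of $f$, and the pairs with $a=b$ give central values. When $F$ is imaginary quadratic and $f$ has algebraic coefficients, it follows that every non-zero critical value is transcendental (Corollary~\ref{transcendence}).

Next, fix an embedding $\Qbar\hookrightarrow\C_p$ for which $\Sigma$ is ordinary, and let $\Omega_p,\Omega_p^\vee$ be the $p$-adic periods of Section~\ref{measure sec}.

\begin{thmintro}[Theorem~\ref{interpolation}]\label{intro 2}
Assume that $f$ has algebraic coefficients. There is an $r\geq0$ with the following property. For each integer $\ell>1$ prime to $p$ with $\ell\equiv1\bmod p^r$, there is a bounded, compactly supported $\C_p$-valued measure $\mu_{f,\ell}$ on $F\otimes\Q_p$ such that
\[
\frac{1}{\Omega_p^{\alpha}(\Omega_p^\vee)^{\beta}}\int\nu^a\,\overline{\nu}^{\,b}\,d\mu_{f,\ell}(\nu)=\bigl(1-\ell^{|\alpha|-|\beta|}\bigr)\bigl(\ell^{6d}-\ell^{|\alpha|-|\beta|}\bigr)\,L^{\alg}(f,a,b)
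\]
for all critical $(a,b)$. For all but finitely many ordinary $p$, one may take $r=0$ and $\mu_{f,\ell}$ supported on $\Ofr\otimes\Z_p$.
\end{thmintro}

The factor involving $\ell$ never vanishes. Both theorems concern only the exponents $(\alpha,\beta)$ above. We make no claim about other exponents, for instance those of the opposite parity, or about base fields with a real place.

\subsubsection*{Overview}

In the first section, we express the Fourier coefficients as cycle integrals and write the Hecke series as the integral of a differential form. In the second section, we identify the value of this integral at $s=0$ with a cap product of an Eisenstein--Kronecker class. In the third section, we deduce the two theorems from the rationality and the integrality of that class.

\section{Forms of half-integral weight and geodesic cycles}

In this section, we define the Hecke series and give an integral representation for it on a product of hyperbolic $3$-spaces and half-lines.

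\subsection{Number fields and CM periods}\label{periods sec}

We view $\Qbar$ inside $\C$ and keep $F$, $\Ofr$, $\Sigma$ and $m$ as in the introduction.

\begin{notation}
We identify $F_\infty:=F\otimes\R$ with $\C^\Sigma$. For $y\in\C^\Sigma$ and $j\in\Z^\Sigma$, write
\[
y^j:=\prod_\sigma y_\sigma^{j_\sigma},\qquad |j|:=\sum_\sigma j_\sigma,\qquad \|y\|:=\prod_\sigma|y_\sigma|.
\]
We also write $\underline{3}:=(3,\dots,3)$ and $n:=3d$. The adeles of $F$ are $\Ad=F_\infty\times\Ad_\fin$.
\end{notation}

Since $\Sigma$ is lifted from a CM field, $A_0:=F_\infty/\Ofr$ is an abelian variety. Fix a field $k_0\subset\Qbar$ and a model of $A_0$ over $k_0$ such that
\begin{itemize}
\item the action of $\Ofr$ and all the torsion points of $A_0$ are defined over $k_0$;
\item $k_0$ contains the square roots of $\tau(\nu)$ for all $\nu\in F$ and all $\tau\colon F\to\C$.
\end{itemize}
If $d=1$, the theory of complex multiplication allows us to take $k_0=F^{\mathrm{ab}}$.

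For $w\in\C^\Sigma$, the character $\lambda\mapsto\exp(-\sum_\sigma\overline{\lambda}_\sigma w_\sigma)$ of $\Ofr$ defines a line bundle on $A_0$. In this way $\C^\Sigma$ becomes the universal cover of the dual abelian variety $A_0^\vee$.

\begin{definition}
The \emph{CM periods} are elements $\Omega,\Omega^\vee\in(\C^\times)^\Sigma$ such that the forms $\Omega_\sigma dz_\sigma$ on $A_0$ and $\Omega^\vee_\sigma dw_\sigma/2\pi i$ on $A_0^\vee$ are defined over $k_0$.
\end{definition}

They exist because the $dz_\sigma$, and likewise the $dw_\sigma$, are eigenvectors of $\Ofr$ for distinct characters. If $d=1$, the lattice of $A_0^\vee$ is $2\pi i$ times a fractional ideal, so $\Omega^\vee/\Omega$ is algebraic.

\subsection{Forms of half-integral weight}

The metaplectic double cover of $\SL_2(\Ad)$ splits canonically over $\SL_2(F)$, over $\SL_2(F_\infty)$ and over the upper unipotent subgroup. Fix a non-trivial character $\psi$ of $\Ad/F$.

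\begin{definition}\label{weight def}
An irreducible genuine cuspidal representation $\widetilde\Pi$ of this cover has \emph{weight $m+\frac32$} if it is orthogonal to the theta series of one-dimensional quadratic spaces, and if its component at each $\sigma\in\Sigma$ is unitarily induced from the character
\[
\diag(y,y^{-1})\mapsto(y/|y|)^{2m_\sigma+1}.
\]
A \emph{cusp form of weight $m+\frac32$} is a finite sum of automorphic forms lying in such representations.
\end{definition}

\begin{definition}
Let $y\in F_\infty^\times$ be such that $\nu:=y^2$ lies in $F^\times$. The \emph{Fourier coefficient} of $f$ at $y$ is
\[
c_f(y):=\|y\|^3\int_{F\backslash\Ad}f\left(\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{-1}&0\\0&y\end{pmatrix}\right)\psi(-\nu x)\,dx.
\]
\end{definition}

\begin{remark}
Suppose that $f=f_\infty\otimes f_\fin$ and that $f_\infty$ has a Whittaker function $W$ with $W(1)=1$. By the uniqueness of Whittaker models, for $g\in\SL_2(F_\infty)$ we have
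\[
f(g)=\sum_{\nu=y^2\in F^\times}\|y\|^{-3}c_f(y)\,W(\diag(y,y^{-1})g).
\]
So $L(f,a,b;s)$ is the Dirichlet series appearing in the Mellin transform of $f$ along the diagonal torus. The point $s=0$ is central when $\|y\|^3\overline{y}^\beta/y^\alpha$ is unitary, that is, when $a=b$.
\end{remark}

Let $\Pi_\infty=\bigotimes_\sigma\Pi_\sigma$ be the representation of $\PGL_2(F_\infty)$ in which $\Pi_\sigma$ is unitarily induced from $\diag(z,1)\mapsto(z/|z|)^{2m_\sigma+1}$. We use the Shimura correspondence in the following form.

\begin{theorem}[Waldspurger \cite{Wal80,Wal91}]\label{Waldspurger}
Let $\widetilde\Pi$ have weight $m+\frac32$. There are a non-degenerate isotropic ternary quadratic space $(V,Q)$ over $F$, and a cuspidal representation $\Pi$ of $G:=\SO(V)\cong\PGL_2$ with archimedean component $\Pi_\infty$, such that $\widetilde\Pi$ is spanned by the theta lifts
\begin{equation}\label{theta lift}
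f(\tilde g)=\int_{G(F)\backslash G(\Ad)}\sum_{v\in V}\bigl(\tilde g\cdot(\Phi\otimes\varphi)\bigr)(g^{-1}v)\,h(g)\,dg .
\end{equation}
Here $h=h_\infty\otimes h_\fin\in\Pi$, the functions $\Phi$ and $\varphi$ are Schwartz functions on $V\otimes F_\infty$ and $V\otimes\Ad_\fin$, and $\tilde g$ acts by the Weil representation.
\end{theorem}

The additive character in Waldspurger's theorem depends on $\widetilde\Pi$; we have absorbed this dependence by rescaling $Q$. In the Weil representation, $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ acts as multiplication by $\psi(xQ(v))$, and $\diag(y,y^{-1})$ with $y\in F_\infty^\times$ sends $\Phi(v)$ to $\|y\|^3\Phi(yv)$.

\subsection{Geodesic cycles}

Fix $(V,Q)$ and $G$ as above, with the bilinear form normalized by $(v,v)=Q(v)$.

\begin{notation}
Put $V_\tau:=V\otimes_{F,\tau}\C$, $V_\infty:=\prod_{\sigma\in\Sigma}V_\sigma$ and $\overline{V}_\infty:=\prod_{\sigma\in\Sigma}V_{\overline\sigma}$. Conjugation gives a map $V_\infty\to\overline{V}_\infty$, $v\mapsto\overline v$, which is equivariant for $G_\infty:=G(F_\infty)$. By diagonalizing $Q$ over $F$, we choose orthonormal $k_0$-rational coordinates on each $V_\tau$, so that $V_\infty=\C^n$. On both $V_\infty$ and $\overline V_\infty$ we write
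\[
Q(z):=(Q(z_\sigma))_\sigma\in\C^\Sigma,\qquad (z,z'):=\sum_\sigma(z_\sigma,z'_\sigma)\in\C .
\]
Let $\theta_0\colon V_\infty\to V_\infty$ conjugate the coordinates, and set
\[
X:=\{g\theta_0g^{-1}\mid g\in G_\infty\}=G_\infty/K_\infty,\qquad K_\infty=\SO_3(\R)^\Sigma .
\]
This is a product of $d$ hyperbolic $3$-spaces, with tangent space $\pfr$ at $\theta_0$. Finally, $M$ is the space of polynomials $P(z,w)$ on $V_\infty\times\overline V_\infty$ which are harmonic and homogeneous of degree $m_\sigma$ in each $z_\sigma$ and in each $w_\sigma$. It is a representation of $G_\infty$ with a $G(F)$-stable $k_0$-structure.
\end{notation}

Let $u\in V_\infty$ satisfy $Q(u)=1$. Its stabilizer $T_u\cong(\C^\times)^\Sigma$ acts transitively on $X_u:=\{\theta\in X\mid\theta u=u\}$, which is a product of $d$ geodesics. The group $G_\infty$ permutes these $u$ transitively. Let $u_0$ have the first basis vector as each of its components. We orient $X_{u_0}$, and transport the orientation to every $X_u$; this is possible because $T_{u_0}$ is connected. Changing the sign of one $u_\sigma$ reverses the orientation of $X_u$.

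\begin{lemma}\label{test vector}
The space $\Hom_{K_\infty}(\bigwedge^d\pfr,\Pi_\infty\otimes M)$ is a line $\C\eta$. Let $H\in\bigwedge^d\pfr$ be a non-zero element tangent to $X_{u_0}$, and put $h^\circ:=\eta(H)(u_0,\overline u_0)\in\Pi_\infty$. Then the continuous $T_{u_0}$-invariant functionals on the smooth vectors of $\Pi_\infty$ form a line, spanned by a functional $I_0$ with $I_0(h^\circ)=1$.
\end{lemma}

\begin{proof}
We work at one place, and put $j=2m_\sigma+1$. Realize $\Pi_\sigma$ on the functions on $\C^2\setminus\{0\}$ with $h(cx)=(\overline c/c)^j|c|^{-2}h(x)$. The representations of $\SO_3(\R)$ occurring in it are those of spin at least $j$, each once. Now $M_\sigma^\vee$ is a tensor product of two representations of spin $m_\sigma$, and $\pfr_\sigma$ has spin $1$. So there is no non-zero equivariant map $M_\sigma^\vee\to\Pi_\sigma$, and up to scalars the only one $\pfr_\sigma\otimes M_\sigma^\vee\to\Pi_\sigma$ is the projection to the top component, of spin $j$. This proves the first claim.

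That projection is the multiplication of binary forms, so it is non-zero on non-zero pure tensors. Hence $h^\circ_\sigma$ is a non-zero vector of spin $j$ and weight $0$. If we take $T_{u_0}$ to be the diagonal torus, $h^\circ_\sigma$ is therefore a multiple of $(\overline x_1\overline x_2)^j/|x|^{2j+2}$. The functional $h\mapsto\int_{\C^\times}h(c,c^{-1})\,d^\times c$ is convergent and invariant, and on this vector its integrand is positive. Uniqueness holds by the theorem of \cite{AGS08} for the pair $(\GL_2,\GL_1)$.
\end{proof}

By a \emph{congruence subgroup} we mean a group $\Gamma=G(F)\cap K$, with $K\leq G(\Ad_\fin)$ compact, open and neat. An equivariant map $\iota$ from $\Pi_\infty$ to the cusp forms on $\Gamma\backslash G_\infty$ gives a $\Gamma$-invariant $M$-valued $d$-form on $X$,
\[
\omega(gY):=g\cdot\iota(\eta(Y))(g),\qquad g\in G_\infty,\quad Y\in\textstyle\bigwedge^d\pfr .
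\]
Write $S_m(\Gamma)$ for the space of these forms. We need two standard facts.
\begin{enumerate}[(C1)]
\item Each $\omega\in S_m(\Gamma)$ is closed and rapidly decreasing. It differs from a compactly supported form by the differential of a rapidly decreasing form, and this defines a class in $H^d_c(\Gamma\backslash X,M)$ \cite[\S5]{Bor81}.
\item The map $S_m(\Gamma)\to H^d_c(\Gamma\backslash X,M)$ is injective, and its image is defined over $k_0$. In the adelic cohomology, the part cut out by one cuspidal representation is defined over $\Qbar$. See \cite{Har87,Clo90,Hid94}.
\end{enumerate}
We say that $\omega$ is \emph{rational} over a field if its class is.

\begin{definition}
Let $\omega\in S_m(\Gamma)$, and let $\varphi$ be a $\Gamma$-invariant Schwartz function on $V\otimes\Ad_\fin$. For $y^2\in F^\times$, set
\[
c_{\omega,\varphi}(y):=\sum_{\substack{v\in\Gamma\backslash V\\Q(v)=y^2}}\varphi(v)\int_{\Gamma_v\backslash X_u}\omega(u,\overline u),\qquad u:=v/y .
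\]
\end{definition}

The sum is finite by reduction theory. The cycles are properly immersed in $\Gamma\backslash X$, so by (C1) each integral is the pairing of the class of $\omega$ with a $k_0$-rational Borel--Moore cycle. Thus $c_{\omega,\varphi}$ takes values in a field $k\supset k_0$ whenever $\omega$ and $\varphi$ are rational over $k$. Replacing $\Gamma$ by a smaller congruence subgroup multiplies $c_{\omega,\varphi}$ by the index.

The next result is Shintani's formula \cite{Shn75} for our situation.

\begin{proposition}\label{Shintani}
For every cusp form $f$ of weight $m+\frac32$, the function $c_f$ is a finite linear combination of functions $c_{\omega,\varphi}$, with $\omega$ rational over $k_0$ and $\varphi$ integer-valued. Moreover, each $\widetilde\Pi$ of weight $m+\frac32$ is spanned by forms with algebraic coefficients.
\end{proposition}

\begin{proof}
Let $f$ be as in \eqref{theta lift}. Choose a neat $K$ fixing $\varphi$ and $h_\fin$, and write $G(\Ad_\fin)=\bigsqcup_iG(F)g_iK$. Let $\Gamma_i:=G(F)\cap g_iKg_i^{-1}$ and $\varphi_i(v):=\varphi(g_i^{-1}v)$. Let $\omega_i\in S_m(\Gamma_i)$ be attached to the map $\iota_i(h')(g):=(h'\otimes h_\fin)(gg_i)$. The formulas for the Weil representation give
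\[
c_f(y)=\mathrm{vol}(K)\sum_i\sum_{\substack{v\in\Gamma_i\backslash V\\Q(v)=y^2}}\varphi_i(v)\int_{\Gamma_{i,v}\backslash G_\infty}\Phi(g^{-1}u)\,\iota_i(h_\infty)(g)\,dg .
\]
The unfolding is justified by the rapid decay of $h$. Choose $g_u$ with $g_uu_0=u$. The last integral is equal to
\[
\int_{T_{u_0}\backslash G_\infty}\Phi(g^{-1}u_0)\,I_v(gh_\infty)\,dg,\qquad I_v(h'):=\int_{\Gamma_{i,v}\backslash T_u}\iota_i(h')(\tau g_u)\,d\tau .
\]
The functional $I_v$ is continuous and $T_{u_0}$-invariant, so $I_v=I_v(h^\circ)I_0$ by Lemma~\ref{test vector}. By the definitions of $\omega_i$ and $h^\circ$, the number $I_v(h^\circ)$ is $\int_{\Gamma_{i,v}\backslash X_u}\omega_i(u,\overline u)$, up to a non-zero constant depending only on the Haar measure. Hence
\[
c_f=J(\Phi,h_\infty)\,\mathrm{vol}(K)\sum_ic_{\omega_i,\varphi_i}
\]
for a number $J(\Phi,h_\infty)$ independent of $y$. The first claim now follows from (C2). For the second, it is enough to let $\varphi$ run over the integer-valued functions and $h_\fin$ over the $\Qbar$-structure given by (C2). A non-zero multiple of each resulting $f$ has algebraic coefficients.
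\end{proof}

\begin{remark}
The function $c_{\omega,\varphi}$ changes sign when one $y_\sigma$ does. It is invariant under the units fixing $\varphi$, and it vanishes unless $y^2$ lies in a certain fractional ideal. The same properties thus hold for $c_f$. Since each $\alpha_\sigma+\beta_\sigma$ is odd, the terms of $L(f,a,b;s)$ are well defined, and the series is independent of the small torsion-free group $U$. We define $L(\omega,\varphi,a,b;s)$ and $L^{\alg}(\omega,\varphi,a,b)$ by using $c_{\omega,\varphi}$ in place of $c_f$.
\end{remark}

\subsection{An integral representation}

Dirichlet series whose coefficients are periods of an automorphic form have integral representations as in the work of Sato \cite{Sat94}. We need one whose integrand is built from closed forms. The argument for its orbital integrals follows the Thom lemma of Kudla--Millson \cite{KM90}.

\begin{notation}\label{Delta}
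Fix $\omega\in S_m(\Gamma)$ and $\varphi$ as above. Let $U\leq\Ofr^\times$ be torsion-free of finite index, fixing $\varphi$, and such that $\overline\varepsilon^\beta=\varepsilon^\alpha$ for all $\varepsilon\in U$ and all critical $(a,b)$. Such a $U$ exists, because the pairs $(\alpha,\beta)$ generate a finitely generated group. Set
\[
\Delta:=\Gamma\times U,\qquad \Xi:=X\times\R_{>0}^\Sigma .
\]
The element $(\gamma,\varepsilon)$ acts on $V$ by $\varepsilon\gamma$, and on $\Xi$ by $(\theta,t)\mapsto(\gamma\theta\gamma^{-1},t/\varepsilon\overline\varepsilon)$. We write $\Xi=\Xi^1\times\R_{>0}$ by putting $t=rt^1$ with $\|t^1\|=1$. For $v\in V_\infty$, define a function $\xi\colon\Xi\to V_\infty$ and an $n$-form on $\Xi$ by
\[
\xi=\xi(v):=t\,\theta(v),\qquad\kappa(v):=e^{-(\xi,v)}\,d\xi_1\wedge\dots\wedge d\xi_n .
\]
For a vector $\xi$ of any length, let $\varpi(\xi):=\sum_j(-1)^{j-1}\xi_j\,d\xi_1\wedge\dots\wedge\widehat{d\xi_j}\wedge\cdots$.
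\end{notation}

Note that $(\xi,v)$ is a positive definite hermitian form in $v$. When $(\gamma,\varepsilon)$ acts on both $v$ and $\Xi$, the vector $\xi$ is multiplied by $\varepsilon^{-1}\gamma$. Therefore, for critical $(a,b)$, the integrand of
\[
\mathcal{Z}(s):=\int_{\Delta\backslash\Xi}\|t\|^{2s}\sum_{v\in V}\varphi(v)\,Q(\xi)^a\,Q(\overline v)^b\,\omega(\xi,\overline v)\wedge\kappa(v)
\]
is a $\Delta$-invariant form of top degree $4d$.

\begin{proposition}\label{integral rep}
The integral $\mathcal Z(s)$ converges for all $s$ and is entire. For $\mathrm{Re}(s)$ large, the series $L(\omega,\varphi,a,b;s)$ converges absolutely, and
\[
\mathcal Z(s)=\pm(2\pi)^d\,[\Ofr^\times:U]\,\gamma(a,s)\,L(\omega,\varphi,a,b;s),
\]
with a sign independent of $(a,b)$, where
\[
\gamma(a,s):=\prod_{\sigma}\frac{2^{\alpha_\sigma+2s-2}}{\sqrt\pi}\,\Gamma(a_\sigma+1+s)\,\Gamma\bigl(a_\sigma+m_\sigma+\tfrac32+s\bigr).
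\]
In particular the Hecke series are entire. Moreover, $\gamma(a,0)=\prod_\sigma(2a_\sigma)!!\,(2a_\sigma+2m_\sigma+1)!!$.
\end{proposition}

\begin{proof}
\emph{Convergence.} By the unit theorem, we may keep $t^1$ in a compact set. If $\theta=g\theta_0g^{-1}$, then $g^{-1}\xi=t\theta_0(g^{-1}v)$. In an invariant frame, the sum in $\mathcal Z(s)$ is thus a finite sum of terms
\[
r^{c}\,h(g)\sum_{v\in V}\varphi(v)\,\Phi(r^{1/2}g^{-1}v).
\]
Here $h$ is a cusp form, and $\Phi$ is a hermitian Gaussian times a homogeneous antiholomorphic polynomial of positive degree, both depending smoothly on $t^1$. So $\Phi(0)=0$ and $\int\Phi=0$. For every $B$, the sum over $v$ is then bounded by $\min(r,r^{-1})^B$ times a function of moderate growth in $g$. This is clear for $r\geq1$, and follows from Poisson summation for $r\leq1$. Hence $\mathcal Z(s)$ is entire. If we take absolute values termwise, the bound for $r\leq1$ holds with $r^{-n}$ in place of $r^B$. We may therefore unfold when $\mathrm{Re}(s)$ is large.

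\emph{Singular orbits.} The term $v=0$ vanishes. The stabilizer of a non-zero isotropic vector is the unipotent radical of a Borel subgroup over $F$. Its orbit contributes zero to the integral over $\Gamma\backslash X$, because $h$ is cuspidal.

\emph{Regular orbits.} The remaining $\Delta$-orbits are represented by choosing first $y^2\in F^\times/U^2$, and then $v\in\Gamma\backslash V$ with $Q(v)=y^2$. The stabilizer of $v$ is $\Gamma_v$. Put $u=v/y$, so that $\xi=t\overline y\,\theta u$. The vector $\theta u_\sigma$ moves on the complex surface $Q=1$, so
\[
\kappa(v)=\pm\bigwedge_\sigma\frac{dt_\sigma}{t_\sigma}\wedge(t\overline y)^{\underline3}\,e^{-(t\overline y\theta u,\,yu)}\bigwedge_\sigma\varpi(\theta u_\sigma).
\]
For fixed $t$, we must therefore integrate $(t\overline y)^\alpha\overline y^\beta\langle\omega\wedge\phi\rangle$ over $\Gamma_v\backslash X$, where $\phi$ is the $M^\vee$-valued $2d$-form
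\[
\phi\colon P\mapsto P(\theta u,\overline u)\,e^{-(t\overline y\theta u,\,yu)}\bigwedge_\sigma\varpi(\theta u_\sigma).
\]
The form $\phi$ is $T_u$-invariant. It is also closed, being the pullback of a holomorphic form of top degree on a product of complex surfaces. Let $\mathrm{pr}\colon X\to X_u$ be the orthogonal projection. We first integrate $\phi$ along its fibres.

By equivariance, we may take $u=u_0$ and the fibre through $\theta_0$, and work at one place. This fibre consists of the $\exp(iY)\theta_0$, where $Y$ is an infinitesimal real rotation in a plane containing $u$. So $\theta\mapsto\theta u$ identifies it with the set of vectors
\[
\bigl(x,\ i\sqrt{x^2-1}\cos\vartheta,\ i\sqrt{x^2-1}\sin\vartheta\bigr),\qquad x\geq1,\quad\vartheta\in\R/2\pi\Z .
\]
Here $x$ is the hyperbolic cosine of the distance to $X_u$, and $\varpi(\theta u)=-dx\wedge d\vartheta$. The mean over $\vartheta$ of a harmonic polynomial of degree $m_\sigma$ is its value at $u$ times the Legendre polynomial $P_{m_\sigma}(x)$. It follows that
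\begin{equation}\label{fibre}
\mathrm{pr}_*\phi\colon P\mapsto\pm P(u,\overline u)\prod_\sigma2\pi\int_1^\infty e^{-t_\sigma|y_\sigma|^2x}P_{m_\sigma}(x)\,dx ,
\end{equation}
with the same sign for all $u$. Next, we claim that
\begin{equation}\label{Thom}
\int_{\Gamma_v\backslash X}\langle\omega\wedge\phi\rangle=\int_{\Gamma_v\backslash X_u}\langle\omega,\mathrm{pr}_*\phi\rangle .
\end{equation}
The quotient $\Gamma_v\backslash X_u$ need not be compact, so we first average. Choose a torsion-free cocompact lattice $\Gamma'\leq T_u$, give it covolume one, and put $\omega':=\int_{\Gamma_v\backslash T_u}\tau^{-1}\cdot\tau^*\omega\,d\tau$. By the rapid decay of $\omega$, this is a closed $T_u$-invariant form of moderate growth. Neither side of \eqref{Thom} changes if we replace $(\Gamma_v,\omega)$ by $(\Gamma',\omega')$. The geodesic retraction onto $X_u$ gives
\[
\omega'=\mathrm{pr}^*(\omega'|_{X_u})+d\omega'',
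\]
where $\omega''$ is $\Gamma'$-invariant and grows at most exponentially in the distance to $X_u$. Since $\phi$ is closed and decays doubly exponentially, $d\omega''$ contributes zero by Stokes' theorem. This proves \eqref{Thom}.

It remains to integrate over $t$. We have $\int_1^\infty e^{-tx}P_j(x)\,dx=\sqrt{2/\pi t}\,K_{j+1/2}(t)$, so the Mellin transform of the Bessel function gives
\[
\int_0^\infty t^{z}\int_1^\infty e^{-tx}P_j(x)\,dx\,\frac{dt}{t}=\frac{2^{z-2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{z-j-1}{2}\Bigr)\Gamma\Bigl(\frac{z+j}{2}\Bigr).
\]
Take $j=m_\sigma$ and $z=\alpha_\sigma+2s$. By \eqref{fibre} and \eqref{Thom}, the orbit of $v$ contributes
\[
\pm(2\pi)^d\,\gamma(a,s)\,\frac{\overline y^{\alpha}\,\overline y^\beta}{(y\overline y)^{\alpha}\|y\|^{4s}}\int_{\Gamma_v\backslash X_u}\omega(u,\overline u).
\]
As $\|y\|^4=|N(y^2)|$, summing over the orbits finishes the proof.
\end{proof}

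\section{The Eisenstein--Kronecker class of a ternary lattice}

We now show that $\mathcal Z(0)$ is computed by coherent cohomology. Throughout this section, $\Delta=\Gamma\times U$ is as in Notation~\ref{Delta}, and $\Lambda\subset V$ is a $\Delta$-stable $\Ofr$-lattice.

\subsection{The Poincar\'e bundle}

The abelian variety $A:=A_0\otimes_\Ofr\Lambda$ has dimension $n$, and $A(\C)=V_\infty/\Lambda$. It is defined over $k_0$, as are its torsion points and the action of $\Delta$. Let $\Po$ be the Poincar\'e bundle on $A\times A^\vee$.

The universal cover of $A^\vee(\C)$ is $\overline V_\infty$. After pullback to $A\times\overline V_\infty$, the sections of $\Po$ are the functions satisfying
\begin{equation}\label{automorphy}
s(z+\lambda,w)=e^{-(\overline\lambda,w)}s(z,w),\qquad\lambda\in\Lambda .
\end{equation}
In this description, the rigidifications along $z=0$ and $w=0$ are given by the function $1$. The isomorphisms $\Po_{z,w}\otimes\Po_{z',w}\cong\Po_{z+z',w}$ are given by multiplication. The element $(\gamma,\varepsilon)$ acts through $(z,w)\mapsto(\varepsilon\gamma z,\overline\varepsilon^{-1}\gamma w)$.

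\begin{notation}
Let $\widehat A$ and $\widehat A^\vee$ be the formal groups. Their logarithmic coordinates
\[
Z:=(\Omega_\sigma z_\sigma)_\sigma,\qquad W:=(\Omega^\vee_\sigma w_\sigma/2\pi i)_\sigma
\]
are defined over $k_0$. For a field $k\supset k_0$, we consider the $\Delta$-module
\[
\Rc_k:=k[[Z,W]]\,dZ,\qquad dZ:=dZ_1\wedge\dots\wedge dZ_n=\Omega^{\underline3}\,dz .
\]
\end{notation}

Let $\rho$ be the trivialization of $\Po$ on $\widehat A\times\widehat A^\vee$ given by the function $1$. We say that a trivialization is \emph{$\Ofr$-compatible} if it is $1$ at the origin and if, for all $c\in\Ofr$, its pullbacks by $c\times1$ and by $1\times c^\vee$ agree under the canonical isomorphism $(c\times1)^*\Po\cong(1\times c^\vee)^*\Po$.

\begin{lemma}\label{rho}
The trivialization $\rho$ is defined over $k_0$. Over any extension of $k_0$, it is the only $\Ofr$-compatible trivialization.
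\end{lemma}

\begin{proof}
We have $c^\vee w=\overline cw$, and \eqref{automorphy} shows that $\rho$ is $\Ofr$-compatible. The quotient of two such trivializations is a power series $S$ with $S(0,0)=1$ and $S(cZ,W)=S(Z,\overline cW)$. If a monomial of multidegree $(j,j')\in\Z^\Sigma\times\Z^\Sigma$ occurs in $S$, then $c^j=\overline c^{j'}$ for all $c\in\Ofr$. The embeddings of $F$ are multiplicatively independent, so $j=j'=0$ and $S=1$. By uniqueness, $\rho$ is fixed by $\mathrm{Aut}(\C/k_0)$.
\end{proof}

Let $x\in A$ be a torsion point of order $N'$. The $N'$-th power of $\Po|_{\{x\}\times A^\vee}$ is canonically trivial. On $\{x\}\times\widehat A^\vee$, this trivialization has a unique $N'$-th root $1_x$ which is $1$ at the origin. If $\tilde x\in V$ lifts $x$, then $1_x$ is given by $s(\tilde x,w)=e^{-(\overline{\tilde x},w)}$. The product
\[
\rho_x:=1_x\otimes\rho
\]
is a trivialization of $\Po$ on $(x+\widehat A)\times\widehat A^\vee$, defined over $k_0$. It is given by the function $e^{-(\overline{\tilde x},w)}$ near $z=\tilde x$, and it is $\Delta$-invariant if $\Delta$ fixes $x$.

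\subsection{The class and its complex realization}

Let $\Po_j$ be the vector bundle on $A$ obtained by restricting $\Po$ to the $j$-th infinitesimal neighbourhood of $A\times\{0\}$, and put $\widehat\Po:=\varprojlim_j\Po_j$.

\begin{definition}
An \emph{admissible pair} $(q,x)$ of level $N>1$ consists of a $\Delta$-invariant function $q\colon A[N]\to\Z$ with $q(0)=0$ and $\sum_\lambda q(\lambda)=0$, and of a $\Delta$-fixed torsion point $x$ of order prime to $N$. We put $\D:=A[N]\setminus\{0\}$. We extend $q$ by zero to $V/\Lambda$, and define a Schwartz function by $\varphi_{q,x}(v):=q(x-v)$.
\end{definition}

\begin{theorem}[Kings--Sprang {\cite[\S2, Corollary 2.17 and Theorem 2.20]{KS25}}]\label{KS}
One has $\varprojlim_jH^i(A_\C,\Po_j\otimes\Omega^n_A)=0$ for $i<n$. Let $R\subset\C$ be a noetherian ring containing $1/N$, over which $A$ extends to an abelian scheme with its $\Delta$-action and its $N$-torsion points. Then there is a class over $R$
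\[
EK(q)\in H^{n-1}(A\setminus\D,\Delta;\widehat\Po\otimes\Omega_A^n)
\]
whose residue in $H^n_\D(A,\Delta;\widehat\Po\otimes\Omega^n_A)$ is $\sum_{\lambda\in\D}q(\lambda)\,1_\lambda\otimes[\lambda]$.
\end{theorem}

Here $[\lambda]$ is the fundamental class. In local coordinates centred at $\lambda$, it is represented by the \v{C}ech cocycle $dz_1\wedge\dots\wedge dz_n/z_1\cdots z_n$.

\begin{definition}
Let $(q,x)$ be admissible. By restricting $EK(q)$ to the formal neighbourhood of $x$ and dividing by $\rho_x$, we obtain a class
\[
E(q,x)\in H^{n-1}(\Delta,\Rc_{k_0}).
\]
\end{definition}

The group $\Delta$ acts freely and properly on the contractible manifold $\Xi^1$. Classes in $H^*(\Delta,\Rc_\C)$ are therefore represented by invariant $\Rc_\C$-valued forms on $\Xi^1$. The following formula is a variant of the computations in \cite[\S3]{KS25}, \cite{Du26} and \cite[\S7]{Liu26}. Since we need the expansion in both variables in this normalization, we give a proof. The method of integrating a Gaussian Thom form along the scaling direction comes from \cite{BCG20,BCG23}.

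\begin{proposition}\label{realization}
Up to a sign depending only on $n$, and modulo any power of the ideal $(z,w)$, the class $E(q,x)$ is represented over $\C$ by the integral along the fibres of $\Xi\to\Xi^1$ of the form
\[
\sum_{v\in V}\varphi_{q,x}(v)\,e^{(\overline v,w)-(\xi(v),z)}\,\kappa(v)\otimes dz .
\]
\end{proposition}

\begin{proof}
We work with the bundles $\Po_j$, so all series in $w$ are truncated. Let $A'\subset A(\C)$ be open and $\Delta$-stable. The analytic cohomology $H^*(A',\Delta;\Po_j\otimes\Omega_A^n)$ is computed by the invariant smooth forms on $A'\times\Xi^1$ with values in $\Po_j\otimes\Omega^n_A$ which have type $(0,*)$ along $A'$. The differential is $\mathbf{d}:=\overline\partial_z+d_\Xi$.

\emph{A closed form.} We now regard $\xi(z)$ and $\kappa(z)$ as defined on $V_\infty\times\Xi$. As $\xi$ is antiholomorphic in $z$, we have $d\xi_i=\mathbf d\xi_i$ and $\mathbf d(\xi,z)=\sum_iz_i\,d\xi_i$. Hence $\mathbf d\kappa=0$. The series
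\[
\Theta:=\sum_{\lambda\in V}q(\lambda)\,e^{-(\overline\lambda,w)}\,\kappa(z-\lambda)\otimes dz
\]
satisfies \eqref{automorphy}, and so is a closed, $\Delta$-invariant form on $A\times\Xi$ with values in $\Po_j\otimes\Omega_A^n$. Write $\Theta=\Theta'_r+\frac{dr}{r}\wedge\Theta''_r$, where $\Theta'_r$ and $\Theta''_r$ do not involve $dr$. Then $\mathbf d\Theta''_r=r\partial_r\Theta'_r$ on $A\times\Xi^1$.

Away from $\D$, both forms decay exponentially as $r\to\infty$. As $r\to0$, they are $O(r^B)$ on all of $A$ for every $B$. Indeed, after Poisson summation the zero frequency is absent, because $\sum q=0$. These estimates hold locally uniformly and for all derivatives. It follows that
\[
\Psi:=\int_0^\infty\Theta''_r\,\frac{dr}{r}
\]
is a closed invariant form of degree $n-1$ on $(A\setminus\D)\times\Xi^1$.

\emph{Its residue.} The cohomology of a vector bundle with support in $\D$ vanishes below degree $n$. So $H^n_\D(A,\Delta;-)$ injects into $H^n_\D(A,-)$, and we may compute the residue at one point of $\Xi^1$. Near $z=\lambda$, the form $\Psi$ is the sum of a smooth closed form and of the contribution of the term $\lambda$. With $\xi=\xi(z-\lambda)$, that contribution is
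\[
q(\lambda)\,e^{-(\overline\lambda,w)}\,\frac{(n-1)!\,\varpi(\xi)}{(\xi,z-\lambda)^n}\otimes dz .
\]
This is $q(\lambda)1_\lambda$ times the Bochner--Martinelli kernel. Under the Dolbeault isomorphism, the kernel in this normalization corresponds to $\pm[\lambda]$ \cite[Chapter 5, \S1]{GH78}. Thus $\pm\Psi$ and $EK(q)$ have the same residue.

For every $j$, their difference then comes from $H^{n-1}(A(\C),\Delta;\Po_j\otimes\Omega^n_A)$. For $i<n$, the groups $H^i(A(\C),\Po_j\otimes\Omega^n_A)$ are finite-dimensional, and their limit is zero by GAGA and Theorem~\ref{KS}. So they form a pro-zero system. By the Hochschild--Serre spectral sequence, so do the equivariant groups in degree $n-1$. The differences are compatible as $j$ varies, and hence they vanish.

\emph{Expansion at $x$.} Take the Taylor series of a form at $x$ in $z$ and $\overline z$, and then set $\overline z=d\overline z=0$. This is an equivariant map of complexes which extends the Taylor expansion of holomorphic sections, so it computes the restriction to $x+\widehat A$. It sends $\kappa(v+z)$ to $e^{-(\xi(v),z)}\kappa(v)$. Finally, for $v=\tilde x-\lambda$, division by $\rho_x$ turns $e^{-(\overline\lambda,w)}$ into $e^{(\overline v,w)}$.
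\end{proof}

\subsection{The pairing with cusp forms}

Let $\omega\in S_m(\Gamma)$ be rational over $k_0$. The oriented manifold $\Delta\backslash\Xi^1$ is the product of $\Gamma\backslash X$ and a compact torus of dimension $d-1$. The pullback of $\omega$ defines a compactly supported class of degree $d$ on it. We write
\[
\zeta_\omega\in H_{n-1}(\Delta,M_{k_0})
\]
for its Poincar\'e dual, where $U$ acts trivially on $M$.

\begin{definition}
For a critical pair $(a,b)$, define a linear form $\partial_{a,b}\colon\Rc_k\otimes M_k\to k$ by
\[
\partial_{a,b}(S\,dZ\otimes P):=\bigl(Q(\partial_Z)^a\,Q(\partial_W)^b\,P(\partial_Z,\partial_W)\,S\bigr)(0,0).
\]
\end{definition}

This form is $\Gamma$-invariant. Pullback by $\varepsilon\in U$ multiplies it by $\varepsilon^{\alpha}\overline\varepsilon^{-\beta}=1$. It therefore factors through the coinvariants $(\Rc_k\otimes M_k)_\Delta$, which contain the cap product $E(q,x)\cap\zeta_\omega$.

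\begin{theorem}\label{main formula}
Let $(q,x)$ be admissible. For all critical $(a,b)$, we have
\[
\partial_{a,b}\bigl(E(q,x)\cap\zeta_\omega\bigr)=\pm i^{d}\,[\Ofr^\times:U]\,L^{\alg}(\omega,\varphi_{q,x},a,b),
\]
with a sign independent of $(a,b)$.
\end{theorem}

\begin{proof}
Define $\partial^{\mathrm{an}}_{a,b}$ in the same way as $\partial_{a,b}$, using $(z,w,dz)$ in place of $(Z,W,dZ)$. Then
\[
\partial^{\mathrm{an}}_{a,b}=\Omega^\alpha(\Omega^\vee)^\beta(2\pi i)^{-|\beta|}\,\partial_{a,b},
\]
and
\[
\partial^{\mathrm{an}}_{a,b}\bigl(e^{(\overline v,w)-(\xi,z)}dz\otimes P\bigr)=(-1)^{|m|}\,Q(\xi)^a\,Q(\overline v)^b\,P(\xi,\overline v).
\]
Applying $\partial^{\mathrm{an}}_{a,b}$ to the form in Proposition~\ref{realization} gives a closed $M^\vee$-valued form on $\Delta\backslash\Xi^1$. It has moderate growth, by the first step in the proof of Proposition~\ref{integral rep}. By (C1) and Stokes' theorem, its pairing with $\zeta_\omega$ is its integral against $\omega$. This integral is $\pm\mathcal Z(0)$ for $\varphi=\varphi_{q,x}$. We conclude by Proposition~\ref{integral rep} and the definition of $L^{\alg}$.
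\end{proof}

\section{Algebraicity and \textit{p}-adic interpolation}

In this last section, we pass from admissible pairs to arbitrary Schwartz functions and prove the two main theorems.

\subsection{Smoothing}

Let $\varphi$ be an integer-valued $\Delta$-invariant Schwartz function. Choose a $\Delta$-stable $\Ofr$-lattice $\Lambda$ under which it is periodic, and view $\varphi$ as a function on the torsion subgroup $V/\Lambda$ of $A$. For an integer $\ell>1$, set
\[
\varphi^{(\ell)}(v):=\ell^{2n}\varphi(v)-(1+\ell^{2n})\varphi(\ell v)+\varphi(\ell^2v).
\]

\begin{lemma}\label{smoothing}
\begin{enumerate}[(1)]
\item For critical $(a,b)$, the number $\mathcal{E}_\ell(a,b):=(1-\ell^{|\alpha|-|\beta|})(\ell^{6d}-\ell^{|\alpha|-|\beta|})$ is non-zero, and
\[
L^{\alg}(\omega,\varphi^{(\ell)},a,b)=\mathcal E_\ell(a,b)\,L^{\alg}(\omega,\varphi,a,b).
\]
\item Suppose that $\varphi$ is supported on $A[N_0N_1]$, with $N_0$ prime to $N_1$. Suppose also that $\Delta$ acts trivially on $A[N_1]$, and that $\ell\equiv1\bmod N_1$. Then $\varphi^{(\ell)}=\sum_{x\in A[N_1]}\varphi_{q_x,x}$ for admissible pairs $(q_x,x)$ of level $N=N_0\ell^2$.
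\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $\varphi(v)$ by $\varphi(\ell v)$ replaces $c_{\omega,\varphi}(y)$ by $c_{\omega,\varphi}(\ell y)$. This multiplies the value at $s=0$ by $\ell^{|\alpha|-|\beta|}$, and the formula follows. Next, $\prod_\sigma|\varepsilon_\sigma|^{\alpha_\sigma-\beta_\sigma}=1$ for all $\varepsilon\in U$. By the unit theorem, $\alpha_\sigma-\beta_\sigma$ is then independent of $\sigma$. It is odd, so $|\alpha|-|\beta|$ is neither $0$ nor $6d$.

(2) Put $q_x(\lambda):=\varphi^{(\ell)}(x-\lambda)$ for $\lambda\in A[N]$. The decomposition and the $\Delta$-invariance are clear. Since $\ell x=x$, we have $q_x(0)=0$. Multiplication by $\ell$ has degree $\ell^{2n}$, so $\sum_\lambda q_x(\lambda)$ is a multiple of $\ell^{2n}-(1+\ell^{2n})\ell^{2n}+\ell^{4n}=0$.
\end{proof}

\subsection{The periods theorem}

\begin{theorem}\label{algebraicity}
The space of cusp forms of weight $m+\frac32$ is spanned by forms with algebraic coefficients. Let $f$ be a cusp form of this weight whose coefficients lie in a field $k$, with $k_0\subset k\subset\C$. Then $L^{\alg}(f,a,b)\in k$ for every critical pair $(a,b)$.
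\end{theorem}

\begin{proof}
The first claim is contained in Proposition~\ref{Shintani}. By the same proposition, we may write $c_f=\sum_i\lambda_ic_{\omega_i,\varphi_i}$, with $\lambda_i\in\C$, with $\omega_i$ rational over $k_0$, and with $\varphi_i$ integer-valued. The functions $c_f$ and $c_{\omega_i,\varphi_i}$ take values in $k$. After applying a $k$-linear projection $\C\to k$ to this identity, we may assume that all $\lambda_i$ lie in $k$.

It is thus enough to show that $L^{\alg}(\omega,\varphi,a,b)\in k_0$ for each pair $(\omega,\varphi)=(\omega_i,\varphi_i)$. Apply Lemma~\ref{smoothing} with $N_1=1$ and $\ell=2$. It reduces us to the case $\varphi=\varphi_{q,0}$. In that case the claim follows from Theorem~\ref{main formula}, because $E(q,0)$, $\zeta_\omega$ and $\partial_{a,b}$ are all defined over $k_0$.
\end{proof}

\begin{corollary}\label{transcendence}
Let $F$ be imaginary quadratic, and let $f$ have algebraic coefficients which are not all zero. Then every non-zero value $L(f,a,b;0)$ with $a,b\geq0$ is transcendental. For each $b$, this value is non-zero for infinitely many $a$.
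\end{corollary}

\begin{proof}
The value lies in $\Qbar\cdot\Omega^{\alpha+\beta}\pi^{-\beta-1}$, and $\Omega$ and $\pi$ are algebraically independent by a theorem of Chudnovsky \cite{Chu84}. Now fix $b$. For $a$ at least some $a_0$, the value is an absolutely convergent sum $\sum_\nu c'(\nu)\nu^{-a}$ over the non-zero points of a lattice in $\C$, where $c'\neq0$ does not depend on $a$. Suppose that it vanishes for all $a\geq a_1\geq a_0$. Then the meromorphic function $\sum_\nu c'(\nu)\nu^{-a_1}(1-z/\nu)^{-1}$ vanishes near $z=0$. This is impossible, since it has a pole at each $\nu$ with $c'(\nu)\neq0$.
\end{proof}

\subsection{The \textit{p}-adic measure}\label{measure sec}

We now take $k_0=\Qbar$ and fix an embedding $\Qbar\hookrightarrow\C_p$. We assume that $\Sigma$ is \emph{ordinary}, meaning that $\Sigma$ and $\overline\Sigma$ induce disjoint sets of primes of $F$ above $p$. This gives a decomposition $\Ofr\otimes\Z_p=\Ofr_\Sigma\times\Ofr_{\overline\Sigma}$.

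\begin{notation}
For $\nu\in F\otimes\Q_p$, we write $\nu^a\overline\nu^{\,b}:=\prod_\sigma\sigma(\nu)^{a_\sigma}\overline\sigma(\nu)^{b_\sigma}\in\C_p$. Likewise, for $v\in V\otimes\Q_p$, we write $v$ and $\overline v$ for its images under the embeddings in $\Sigma$ and in $\overline\Sigma$.
\end{notation}

Over a large enough number field, $A_0$ has good ordinary reduction. Over the valuation ring $\Ofr_{\C_p}$, the formal groups $\widehat A_0$ and $\widehat A_0^\vee$ are then split formal tori. Their character groups are free of rank one over $\Ofr_\Sigma$ and $\Ofr_{\overline\Sigma}$, respectively. Choose generators $\chi$ and $\chi^\vee$.

\begin{definition}
The \emph{$p$-adic periods} $\Omega_p,\Omega_p^\vee\in(\C_p^\times)^\Sigma$ are given by
\[
\log\chi=\sum_\sigma Z_\sigma/\Omega_{p,\sigma},\qquad\log\chi^\vee=\sum_\sigma W_\sigma/\Omega^\vee_{p,\sigma},
\]
where $Z_\sigma=\Omega_\sigma z_\sigma$ and $W_\sigma=\Omega^\vee_\sigma w_\sigma/2\pi i$ are the algebraic coordinates on $\widehat A_0$ and $\widehat A_0^\vee$.
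\end{definition}

All the coefficients of these logarithms are non-zero, because the characters of a formal torus span its cotangent space. Since $A=A_0\otimes_\Ofr\Lambda$, the characters of $\widehat A\times\widehat A^\vee$ are the series
\[
\chi_v:=\exp\bigl((v,Z/\Omega_p)+(\overline v,W/\Omega_p^\vee)\bigr),\qquad v\in T_0:=(\Lambda^*\otimes_\Ofr\Ofr_\Sigma)\times(\Lambda\otimes_\Ofr\Ofr_{\overline\Sigma}),
\]
where $\Lambda^*\subset V$ is the $\Ofr$-dual of $\Lambda$. For $r\geq0$, let $T_r\subset V\otimes\Q_p$ be obtained from $T_0$ by multiplying its second factor by $p^{-r}$. Define a $\Delta$-submodule of $\Rc_{\C_p}$ by
\[
\Bc_r:=\Bigl\{\Bigl(\int_{T_r}\chi_v\,d\mu(v)\Bigr)dZ\ \Bigm|\ \mu\text{ a bounded $\C_p$-valued measure on }T_r\Bigr\}.
\]

\begin{lemma}\label{integrality}
Let $(q,x)$ be admissible of level prime to $p$, with $p^rx=0$. Then the image of $E(q,x)$ in $H^{n-1}(\Delta,\Rc_{\C_p})$ comes from $H^{n-1}(\Delta,\Bc_r)$.
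\end{lemma}

\begin{proof}
Apply Theorem~\ref{KS} over the local ring $R$, at the chosen prime, of a large enough number field. The section $x$ does not meet $\D$ over $R$, since the points of $\D$ reduce to non-zero points of order prime to $p$. So $EK(q)$ restricts to a class with values in the integral sections of $\Po\otimes\Omega_A^n$ on $(x+\widehat A)\times\widehat A^\vee$. It is enough to show that $s/\rho_x\in\Bc_r$ for each such section $s$.

The formal completion of the Poincar\'e biextension of an ordinary abelian scheme has a unique splitting \cite[\S5.11]{MT83}; compare \cite[Proposition 5.9]{KS25}. It is $\Ofr$-compatible, because there is no non-trivial bimultiplicative map from a product of two formal tori to $\widehat{\mathbb G}_m$. By Lemma~\ref{rho}, it is equal to $\rho$. Hence $\rho$ is a generator over $\Ofr_{\C_p}$. The pullback of $1_x$ under multiplication by $p^r$ on $\widehat A^\vee$ is $1_x^{\otimes p^r}$. As $p^rx=0$, this is the canonical trivialization, which is also an integral generator.

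Therefore, if $s/\rho_x=S(Z,W)\,dZ$, then $S(Z,p^rW)$ is a constant multiple of an integral function on $\widehat A\times\widehat A^\vee$. By the Amice transform, the integral functions on a split formal torus are the integrals of its characters against $\Ofr_{\C_p}$-valued measures. So $S(Z,p^rW)=\int_{T_0}\chi_v\,d\mu$ for a bounded $\mu$. Replacing $W$ by $p^{-r}W$ gives the claim.
\end{proof}

\begin{theorem}\label{interpolation}
Let $f$ be a cusp form of weight $m+\frac32$ with algebraic coefficients. There is an $r\geq0$ such that, for every integer $\ell>1$ prime to $p$ with $\ell\equiv1\bmod p^r$, there is a bounded, compactly supported measure $\mu_{f,\ell}$ on $F\otimes\Q_p$ with
\[
\frac{1}{\Omega_p^{\alpha}(\Omega_p^\vee)^{\beta}}\int\nu^a\,\overline{\nu}^{\,b}\,d\mu_{f,\ell}(\nu)=\mathcal E_\ell(a,b)\,L^{\alg}(f,a,b)
\]
for all critical $(a,b)$. For all but finitely many ordinary $p$, one may take $r=0$ and $\mu_{f,\ell}$ supported on $\Ofr\otimes\Z_p$.
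\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{algebraicity}, $c_f$ is a $\Qbar$-linear combination of finitely many $c_{\omega,\varphi}$, with $\omega$ rational over $\Qbar$ and $\varphi$ integer-valued. These data, and the lattices $\Lambda$, can be chosen independently of $p$. By linearity, it is enough to treat one pair $(\omega,\varphi)$.

Choose $r$, and $N_0$ prime to $p$, such that $\varphi$ is supported on $A[N_0p^r]$. We shrink $\Delta$ so that it acts trivially on $A[p^r]$, which only multiplies $c_{\omega,\varphi}$ by a positive integer. By Lemma~\ref{smoothing} with $N_1=p^r$,
\[
\mathcal E_\ell(a,b)\,L^{\alg}(\omega,\varphi,a,b)=\sum_{x\in A[p^r]}L^{\alg}(\omega,\varphi_{q_x,x},a,b),
\]
and each pair $(q_x,x)$ satisfies the hypotheses of Lemma~\ref{integrality}. Fix $x$. By that lemma, $E(q_x,x)\cap\zeta_\omega$ is represented by a finite sum
\[
\sum_i\Bigl(\int_{T_r}\chi_v\,d\mu_i(v)\Bigr)dZ\otimes P_i\in\Bc_r\otimes M_{\C_p},
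\]
which does not depend on $(a,b)$. Differentiating the characters, we find
\[
\partial_{a,b}\bigl(E(q_x,x)\cap\zeta_\omega\bigr)=\frac{\Omega_p^{\underline3}}{\Omega_p^{\alpha}(\Omega_p^\vee)^\beta}\sum_i\int_{T_r}Q(v)^a\,Q(\overline v)^b\,P_i(v,\overline v)\,d\mu_i(v).
\]
Push the measure $\sum_iP_i(v,\overline v)\mu_i$ forward along $Q\colon T_r\to F\otimes\Q_p$. By Theorem~\ref{main formula}, a constant multiple of the result interpolates $L^{\alg}(\omega,\varphi_{q_x,x},a,b)$. Summing over $x$ gives the required measure.

Finally, for all but finitely many $p$, the support of $\varphi$ consists of points of order prime to $p$, and $\Lambda^*\otimes\Z_p=\Lambda\otimes\Z_p$. We may then take $r=0$, and $Q(T_0)\subset\Ofr\otimes\Z_p$.
\end{proof}

\begin{remark}
If $F$ is imaginary quadratic, then every pair $(a,b)$ is critical. The functions $\nu^a\overline\nu^{\,b}$ span a dense subspace of the continuous functions on any compact subset of $F\otimes\Q_p=\Q_p^2$, so in this case $\mu_{f,\ell}$ is unique.
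\end{remark}

\end{document}
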